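\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{con}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\setlist[enumerate,1]{label=\textup{(\roman*)},leftmargin=*}

\newcommand{\D}{\mathscr{D}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ulc}{{\ulcorner}}
\newcommand{\lrc}{{\lrcorner}}
\newcommand{\coend}{{\textstyle\int}}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\tw}{tw}

\title{Generalized stability via reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

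\begin{document}

\begin{abstract}
We give short proofs of two theorems of Groth and Shulman. The first identifies stable derivators as those in which homotopy finite limits and colimits commute. The second says that left Kan extension along a functor $u$ preserves all limits exactly when it has a left adjoint, exactly when right Kan extension along $u\op$ preserves all colimits, and exactly when the latter is a weighted colimit. We obtain the left adjoint from an idempotent endomorphism, using neither profunctors nor monoidal structures.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

For abelian groups, the direct sum is adjoint to the diagonal on both sides:
\[
{\oplus}\dashv\Delta\dashv{\oplus}.
\]
So a colimit functor, which is a left adjoint by nature, can also be a right adjoint. For chain complexes and for spectra this happens with every homotopy finite colimit. Groth and Shulman \cite{GS} showed that the phenomenon characterizes stable derivators. They also showed that a colimit functor of any shape has the extra adjoint as soon as it commutes with all limits, although no adjoint functor theorem is available in this setting. Their proofs draw on a good deal of theory.

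\medskip
\textbf{Question:} Can these characterizations be obtained directly from the elementary calculus of Kan extensions?
\medskip

A derivator is \textbf{stable} if it is pointed and its cartesian and cocartesian squares are the same. A small category is \textbf{homotopy finite} if its skeleton is finite and all its endomorphisms are identities. A functor $u\colon A\to B$ is \textbf{left homotopy finite} if each slice $(u/b)$ receives a homotopy final functor from a homotopy finite category, and \textbf{right homotopy finite} if $u\op$ is left homotopy finite. The first main theorem of \cite{GS}, which goes back to \cite{Gchar}, is the following.

\begin{thmA}
For a derivator $\D$, these conditions are equivalent.
\begin{enumerate}
\item $\D$ is stable.
\item $\D$ is pointed, and the cone $C\colon\D^{[1]}\to\D$ preserves fibers.
\item In $\D$, colimits of homotopy finite shape commute with limits of homotopy finite shape.
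\item In $\D$, left Kan extensions along left homotopy finite functors commute with all right Kan extensions.
\item In $\D$, right Kan extensions along right homotopy finite functors commute with all left Kan extensions.
\end{enumerate}
\end{thmA}

The proof in \cite{GS} imports its two main steps. One is that an invertible suspension forces stability \cite[Thm.~7.1]{GPSmv}, which is there deduced from Mayer--Vietoris sequences. The other is that right exact morphisms preserve homotopy finite colimits \cite[Thm.~7.1]{PS}, and hence the corresponding Kan extensions \cite[Thm.~9.14]{Gcan}. We replace both by short direct arguments.

\medskip
\textbf{Answer \#1:} If cones preserve fibers, every cocartesian square is a retract of a cartesian one, and dually. Conversely, in a stable derivator every homotopy finite diagram is built from free diagrams by finitely many cofibers.
\medskip

The second main theorem of \cite{GS} allows arbitrary shapes. For a class $\Phi$ of functors between small categories, $\D$ is \textbf{left $\Phi$-stable} if the morphisms $u_!$, $u\in\Phi$, are continuous. It is \textbf{right $\Phi$-stable} if the morphisms $u_*$, $u\in\Phi$, are cocontinuous.

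\begin{thmB}
For a derivator $\D$ and any class $\Phi$, these conditions are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\D$ is left $\Phi$-stable.
\item $\D$ is right $\Phi\op$-stable.
\item For each $u\colon A\to B$ in $\Phi$, the morphism $u_!\colon\D^A\to\D^B$ has a left adjoint.
\item $\D$ is a module over some monoidal left derivator $\V$ in such a way that each $(u\op)_*$, $u\in\Phi$, is a $\V$-weighted colimit.
\item For each $u\colon A\to B$ in $\Phi$, the morphism $(u\op)_*\colon\D^{A\op}\to\D^{B\op}$ has a right adjoint.
\end{enumerate}
\end{thmB}

The essential implication is from (b) to (c). Groth and Shulman first prove a duality theorem in the bicategory of profunctors of a monoidal left derivator, using the construction of that bicategory \cite{GPSadd} and its calculus of base change objects. They then transfer the result to $\D$ along the action of a left derivator of endomorphisms. We instead reduce to a fully faithful $u$. In that case (c) says that a subcategory is reflective, and this can be checked by showing that certain maps are invertible.

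\medskip
\textbf{Answer \#2:} Write a diagram $Y\in\D(B)$ as a coend of free diagrams, and apply the unit of $(u\op)^*\dashv(u\op)_*$ inside the coend. The resulting map
\[
Y\;\cong\;\int^{b}B(b,-)\cdot Y_b\;\longrightarrow\;\int^{b}\lim_{ua\to b}B(ua,-)\cdot Y_b
\]
is the reflection of $Y$ onto the image of $u_!$.
\medskip

No coherence between the isomorphisms in this argument has to be verified. A monoidal structure appears only at the very end, because statement (d) asks for one.

Several ingredients come from earlier work. The limit inside the coend is, in different notation, the weight found in \cite[\S5]{GS}; what differs is the proof that it yields an adjoint. The test squares of Lemma~\ref{lem:susp} and the module of Construction~\ref{con:end} are also taken from \cite{GS}. Lemma~\ref{lem:retract} adapts Rezk's proof \cite{Rezk} of a lemma of Goodwillie \cite[Lem.~1.9]{Goo}. Proposition~\ref{prop:exact} is the stable case of the results of \cite{PS,Gcan} quoted above, and we prove it by the familiar method of resolving a representation of a directed category. Lemma~\ref{lem:coyoneda} is the co-Yoneda lemma, which appears in \cite[App.~B]{GPSadd} as the unit law for profunctors. Detecting reflections by idempotent pointed endofunctors is classical; compare \cite[Prop.~5.2.7.4]{HTT}. All of these steps are proved below.

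We prove Theorem~A in \S\ref{sec:finite}. After two lemmas on coends in \S\ref{sec:coends}, we construct the reflection in \S\ref{sec:refl}. This gives all of Theorem~B except (d), which is added in \S\ref{sec:weights}. The proof of Theorem~B does not use Theorem~A.

\medskip
\textbf{Prerequisites.} Our conventions, including the axioms (Der1)--(Der4), are those of \cite{GPSmv}; derivators need not be strong. We write $\pi$ for any functor to the terminal category $\one$, and ``image'' means essential image. A morphism $G\colon\D\to\E$ induces morphisms $\D^I\to\E^I$, again denoted $G$, and we call $I$ a \textbf{parameter}. We use the compatibility of mates with pasting, together with the following basic facts and their duals.

\begin{enumerate}[label=(P\arabic*)]
\item There are adjunctions of derivators $u_!\dashv u^*\dashv u_*$. Left adjoint morphisms are cocontinuous, and preservation of Kan extensions is unaffected by parameters \cite[\S2]{Gder}. The morphism $u_!$ preserves right Kan extensions along $w$ if and only if $w_*$ preserves left Kan extensions along $u$ \cite[Lem.~4.8]{Gcan}; this is what it means for the two to commute.
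\item If $u$ is fully faithful, so is $u_!$, and membership in its image can be tested at each object of a parameter \cite[Prop.~1.20, Cor.~2.6]{Gder}. A morphism preserves left Kan extensions along such a $u$ if and only if it preserves this image \cite[\S3]{Gcan}. If $u$ is a cosieve, the image consists of the diagrams which are initial outside $u$ \cite[Prop.~1.23]{Gder}.
\item Given a pullback square $uw'=wu'$ of small categories, the mate $u'_!w'^*\to w^*u_!$ is invertible if $u$ is an opfibration or $w$ is a fibration. Right adjoint functors are homotopy final \cite[Props.~1.24, 1.18]{Gder}.
\item A square with two parallel isomorphisms is bicartesian, and the cone of an isomorphism is zero \cite[Prop.~3.12]{Gder}. Binary coproducts are pushouts over the initial object \cite[\S4]{GPSmv}.
\end{enumerate}

\section{Stability and finite (co)limits}\label{sec:finite}

In this section we prove Theorem~A. Let $\square=[1]\times[1]$, and let $i_\ulc$ and $i_\lrc$ be the inclusions of the complements of $(1,1)$ and of $(0,0)$. By (P2), shifts of stable derivators are stable. We begin with the consequences of stability.

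\begin{prop}\label{prop:exact}
Let $G\colon\D\to\E$ be a morphism of stable derivators which preserves zero objects and bicartesian squares. Then $G$ preserves left Kan extensions along left homotopy finite functors.
\end{prop}
\begin{proof}
By (Der2), (Der4), and finality, it suffices to treat colimits over a finite skeletal category $A$ whose endomorphisms are identities. Call $X\in\D(A)$ \emph{good} if the mate $\colim GX\to G\colim X$ is invertible. We make two observations.

First, every free diagram $a_!x$ is good. Indeed, $G$ preserves finite coproducts by (P4). It therefore preserves left Kan extensions along $a\colon\one\to A$, whose slices are the finite sets $A(a,b)$. It also preserves those along $\pi a=\id$. So in
\[
\colim a_!Gx\to\colim Ga_!x\to G\colim a_!x
\]
the first map and the composite are invertible, and hence so is the second map.

Second, if the first three corners of a cocartesian square in $\D^A$ are good, then so is the fourth. For the mate is then a map of cocartesian squares in $\E$ which is invertible on $\ulc$.

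Number the objects $a_1,\dots,a_n$ so that no morphism lowers the index. We show, by descending induction on $m$, that diagrams vanishing at $a_1,\dots,a_m$ are good. This is clear for $m=n$, and the case $m=0$ is our goal. Assume it for some $m\geq1$, let $X$ vanish at $a_1,\dots,a_{m-1}$, and put $a=a_m$. Consider the full subcategory
\[
j\colon M=(\{a\}\times[1])\cup(A\times\{1\})\hookrightarrow A\times[1],
\]
with projection $r\colon M\to A$, and the coherent arrow $f=j_!r^*X\in\D^A([1])$. As $j$ is fully faithful, $f$ has target $X$ and is invertible at $a$. Its source is $a_!X_a$, by (P3) for the sieve $A\times\{0\}$. Source and target both vanish at $a_1,\dots,a_{m-1}$. Hence the fiber $Ff$ vanishes at $a_1,\dots,a_m$ and is good. The fiber square of $f$ has corners $Ff$, $a_!X_a$, $0$, $X$, and it is cocartesian by stability. Thus $X$ is good.
\end{proof}

For the converse, let $\D$ be pointed. The cone $C\colon\D^{[1]}\to\D$ is right extension by zero to $\ulc$ followed by the colimit, and the fiber $F$ is dual. The \textbf{suspension square} and the \textbf{loop square} of $x$ are
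\[
Sx=(i_\ulc)_!(0,0)_*x\qquad\text{and}\qquad\Lambda x=(i_\lrc)_*(1,1)_!x.
\]
Thus $\Sigma x=(Sx)_{1,1}\cong C(x\to0)$ and $\Omega x=(\Lambda x)_{0,0}\cong F(0\to x)$. To say that $C$ preserves fibers is to say that the canonical map $CF_2\to FC_1$ of functors $\D(\square)\to\D(\one)$ is invertible, where the subscripts name the coordinate acted on.

\begin{lem}\label{lem:susp}
If $\D$ is pointed and $CF_2\cong FC_1$, then suspension squares are cartesian and loop squares are cocartesian.
\end{lem}
\begin{proof}
On the square $(i_\lrc)_!\pi^*x$, a constant cospan extended by zero, $F_2$ gives $(\Omega x\to0)$ and $C_1$ gives $(x\to0)$. By (P2), an arrow with one end zero is naturally determined by its other end. So $\Sigma\Omega x\cong x$ naturally in $x$. The square $(i_\ulc)_*\pi^*x$ gives $x\cong\Omega\Sigma x$ in the same way. Hence $\Sigma$ is an equivalence.

If a square $Q$ vanishes at $(1,0)$ and $(0,1)$, then by (P2) evaluation gives bijections $\hom(Sx,Q)\cong\hom(x,Q_{0,0})$ and $\hom(Q,\Lambda y)\cong\hom(Q_{1,1},y)$. We obtain an adjunction
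\[
\hom(\Sigma x,y)\cong\hom(Sx,\Lambda y)\cong\hom(x,\Omega y).
\]
Its unit is the $(0,0)$-component of the map $Sx\to\Lambda\Sigma x$ which is the identity at $(1,1)$. Since $\Sigma$ is an equivalence, the unit is invertible. So $Sx\cong\Lambda\Sigma x$ by (Der2), and $Sx$ is cartesian. The other claim is dual.
\end{proof}

\begin{lem}\label{lem:retract}
If $\D$ is pointed and suspension squares are cartesian, then all cocartesian squares are cartesian.
\end{lem}
\begin{proof}
Let $X\in\D(\square)$ be cocartesian. Let $Y\in\D(\square\times\square)$ be its restriction along the coordinatewise maximum, so that $Y_{s,t}=X_{s\vee t}$. Fixing either variable at $(0,0)$ gives $X$. Fixing it anywhere else gives a square with two parallel identities, which is bicartesian.

Regard $Y$ as a square in $\D^\square$, indexed by $t$. It is cocartesian by (P2), and its initial corner is $X$. Applying $(i_\ulc)_!$ to the unit $i_\ulc^*Y\to(0,0)_*X$ therefore gives a map $Y\to SX$ which is invertible at the initial corner. Compare the initial corner of each of these two squares with the limit of the other three. By naturality, the composite
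\[
X\longrightarrow\lim i_\lrc^*Y\longrightarrow\lim i_\lrc^*SX
\]
is the comparison map of $SX$. It is invertible, since $SX$ is cartesian by hypothesis and (P2). The middle term is a limit of cartesian squares, and so is cartesian because $\lim$ is continuous. Thus $X$ is a retract of a cartesian square. Invertibility of the unit $\id\to(i_\lrc)_*i_\lrc^*$ passes to retracts, so $X$ is cartesian.
\end{proof}

\begin{proof}[Proof of Theorem A]
Right Kan extension morphisms preserve terminal objects and cartesian squares, so (i) implies (iv) by Proposition~\ref{prop:exact}. Condition (iii) is a special case of (iv). Assume (iii). Commutation of the empty colimit with the empty limit says that the map from the initial to the terminal object is invertible, so $\D$ is pointed. The cone is a right Kan extension followed by a colimit over $\ulc$. It therefore preserves homotopy finite limits, and hence fibers, which is (ii). Next, (ii) implies (i) by Lemma~\ref{lem:susp}, Lemma~\ref{lem:retract}, and the dual of the latter. Finally, (v) is (iv) for $\D\op$, and (i) is self-dual.
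\end{proof}

\begin{rmk}
The further variants listed in \cite[\S2]{GS} follow at once. If $\D$ is stable, Proposition~\ref{prop:exact} applies to every left exact morphism $\D^A\to\D^B$, and this conclusion in turn contains (iv); dually for right exact morphisms. Also, (iv) makes $C$ continuous. So for pointed $\D$, every condition between (ii) and the continuity of $C$ is equivalent to stability.
\end{rmk}

\section{Coends and free diagrams}\label{sec:coends}

We now let $\D$ be any derivator and $B$ any small category. The aim of this section is to write every diagram as a coend of free ones.

\begin{con}
The \textbf{twisted arrow category} $\tw(B)$ is the category of elements of the hom-functor of $B$. Source and target define a discrete opfibration $p\colon\tw(B)\to B\op\times B$. Its opposite $q\colon\tw(B)\op\to B\times B\op$ is a discrete fibration. We put
\begin{align*}
h=p_!\pi^*&\colon\D\to\D^{B\op\times B},\\
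\coend=\pi_!q^*&\colon\D^{B\times B\op}\to\D,\\
k=q_*\pi^*&\colon\D\to\D^{B\times B\op}.
\end{align*}
Thus $hx$ is the coherent diagram of copowers $B(b,c)\cdot x$, and $\coend$ is the \textbf{coend}. Both morphisms are cocontinuous, and $\coend\dashv k$.
\end{con}

\begin{lem}\label{lem:free}
Evaluating the first variable at $b\in B$ gives $b^*h\cong b_!\colon\D\to\D^B$ and $b^*k\cong b_*\colon\D\to\D^{B\op}$.
\end{lem}
\begin{proof}
The pullback of $p$ to $\{b\}\times B$ is the projection $t\colon(b/B)\to B$, so $b^*h\cong t_!\pi^*$ by (P3). Let $e=\id_b$ be the initial object of $(b/B)$. Then $e\dashv\pi$, so $\pi^*\cong e_!$, and $t_!e_!\cong b_!$. The second claim is dual.
\end{proof}

\begin{lem}\label{lem:coyoneda}
Each of the following composites is isomorphic to the identity morphism:
\[
\D^B\xrightarrow{h}\D^{B\times B\op\times B}\xrightarrow{\int}\D^B,
\qquad
\D^{B\op}\xrightarrow{h}\D^{B\op\times B\times B\op}\xrightarrow{\int}\D^{B\op}.
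\]
On the left, $h$ supplies the last two variables and $\coend$ removes the first two. On the right, $h$ supplies the first two and $\coend$ removes the last two.
\end{lem}
\begin{proof}
Since $\tw(B\op)\cong\tw(B)$ over the interchange of factors, the second claim is the first one for $B\op$. For the first, let $Z$ be the pullback of the opfibration $\id_B\times p$ along $q\times\id_B$. Its objects are the composable pairs
\[
b_0\xrightarrow{f}b_1\xrightarrow{g}b_2.
\]
A morphism $(f,g)\to(f',g')$ consists of $\alpha\colon b_0\to b_0'$, $\beta\colon b_1'\to b_1$, and $\gamma\colon b_2\to b_2'$ with $f=\beta f'\alpha$ and $g'=\gamma g\beta$. Let $p_0,p_2\colon Z\to B$ be the outer projections. By (P3) we have $\coend h\cong(p_2)_!p_0^*$. The composites $gf$ form a transformation $p_0\to p_2$, and we claim that its mate $(p_2)_!p_0^*\to\id$ is invertible.

The functor $p_2$ is an opfibration, being a pullback of $\id_B\times p$ followed by a product projection. Let $Z_b$ be its fiber over $b$. By (P3), the component of the mate at $Y$ and $b$ is the composite
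\[
\colim_{Z_b}Y_{b_0}\longrightarrow\colim_{(B/b)}Y_{b_0}\longrightarrow Y_b,
\]
where the first map is induced by the functor $Z_b\to(B/b)$, $(f,g)\mapsto gf$. The second map is invertible by (Der4) for $\id_B$. For $z\colon c\to b$, a morphism $(z,\id_b)\to(f,g)$ in $Z_b$ must have $\beta=g$, so it is just an $\alpha$ with $gf\alpha=z$. Hence $Z_b\to(B/b)$ has the left adjoint $z\mapsto(z,\id_b)$ and is homotopy final. So the first map is invertible too, and (Der2) proves the claim. All the mates used are formed from the adjunctions of derivators in (P1), so we have an isomorphism of morphisms.
\end{proof}

\section{Stability via reflections}\label{sec:refl}

We can now construct the left adjoint, starting with the fully faithful case.

\begin{con}\label{con:T}
Let $u\colon A\to B$ be fully faithful, and write $v=u\op$. Put
\[
R=v_*v^*h\colon\D\to\D^{B\op\times B},
\]
where $v^*$ and $v_*$ act on the variable in $B\op$, and let $\iota\colon h\to R$ be the unit. We define a morphism $T$ and a transformation $\eta\colon\id\to T$ by
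\[
T\colon\D^B\xrightarrow{R}\D^{B\times B\op\times B}\xrightarrow{\int}\D^B,
\qquad
\eta\colon\id\cong\coend h\xrightarrow{\int\iota}\coend R=T.
\]
The variables are arranged as on the left in Lemma~\ref{lem:coyoneda}: the first belongs to the input and the last to the output.
\end{con}

\begin{prop}\label{prop:idem}
Suppose that $v_*$ is cocontinuous, and let $Y\in\D^B(I)$.
\begin{enumerate}
\item The diagram $TY$ lies in the image of $u_!$.
\item If $Y$ lies in the image of $u_!$, then $\eta_Y$ is invertible.
\item The map $T\eta_Y$ is invertible.
\end{enumerate}
\end{prop}
\begin{proof}
Replacing $\D$ by $\D^I$, we may take $I=\one$. The morphisms $R$ and $T$ are composites of restrictions, left Kan extensions, and $v_*$. By the hypothesis and (P1), each of these factors is cocontinuous and preserves right Kan extensions along $v$. So $R$ and $T$ have both properties as well.

(i) By Lemma~\ref{lem:free}, the value of $v^*hY$ at $(b,a)\in B\times A\op$ is $(ua)_!Y_b\cong u_!a_!Y_b$. So $v^*hY$ lies in the image of $u_!$ in the last variable, by (P2). The cocontinuous morphisms $v_*$ and $\coend$ act on the other variables, and hence preserve this property.

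(ii) Suppose that $W\in\D(B\times B\op)$ lies in the image of $u_!$ in the first variable. For $x\in\D(\one)$ we have bijections, natural in $W$,
\[
\hom(\coend W,x)\cong\hom(W,kx)\cong\hom(u^*W,u^*kx)\cong\hom(v^*u^*W,v^*u^*kx).
\]
The last one holds because $u^*kx$ lies in the image of $v_*$: its value at $a\in A$ is $v_*a_*x$, by Lemma~\ref{lem:free}. Hence a map between two such diagrams which is inverted by $v^*$ is also inverted by $\coend$.

We apply this to $\iota_Y\colon hY\to RY$, with the last variable as a parameter. Since $h$ and $R$ are cocontinuous, both diagrams inherit from $Y$ the property of lying in the image of $u_!$ in the first variable. Since $v$ is fully faithful, $v^*\iota_Y$ is invertible. So $\coend\iota_Y$, and with it $\eta_Y$, is invertible.

(iii) As $T$ is cocontinuous, the map $T\eta_Y$ is isomorphic to $\coend T\iota_Y$, where $T$ acts on the last variable. As $T$ preserves right Kan extensions along $v$, the map $T\iota_Y$ is isomorphic to the unit $ThY\to v_*v^*ThY$. It is therefore enough to show that $Th\colon\D\to\D^{B\op\times B}$ takes values in the image of $v_*$. We have
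\[
Th=\coend Rh\cong\coend hR\cong R=v_*v^*h.
\]
Here $Rh$ and $hR$ are morphisms $\D\to\D^{B\op\times B\times B\op\times B}$. In both, $h$ supplies the first two variables and $R$ the last two, and $\coend$ removes the middle two. The first isomorphism holds because the cocontinuous morphism $R$ commutes with $h=p_!\pi^*$. The second is the right-hand case of Lemma~\ref{lem:coyoneda}.
\end{proof}

\begin{thm}\label{thm:adjoint}
Let $u\colon A\to B$ be any functor between small categories. If $(u\op)_*\colon\D^{A\op}\to\D^{B\op}$ is cocontinuous, then $u_!\colon\D^A\to\D^B$ has a left adjoint.
\end{thm}
\begin{proof}
First let $u$ be fully faithful. We claim that $\eta_Y\colon Y\to TY$ is a reflection onto the image of $u_!$, in which $TY$ lies by Proposition~\ref{prop:idem}(i). Let $f\colon Y\to X$ be a map with $X$ in that image. By (ii) we can form $g=\eta_X^{-1}\circ Tf$, and naturality gives $g\eta_Y=f$. Conversely, if $g\eta_Y=f$, then naturality and (iii) give
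\[
g=\eta_X^{-1}\circ Tg\circ\eta_{TY}=\eta_X^{-1}\circ Tf\circ(T\eta_Y)^{-1}\circ\eta_{TY},
\]
so $g$ is unique. Thus $\eta\colon\id\to T\cong u_!u^*T$ is, at every level, the unit of an adjunction $u^*T\dashv u_!$. The counit $\varepsilon$ is determined by $u_!\varepsilon=(\eta u_!)^{-1}$, so it is compatible with restrictions because $\eta$ is. We thus have an adjunction of derivators.

For general $u$, let $K$ be its \textbf{collage}. This category is the union of disjoint full subcategories $i\colon A\to K$ and $j\colon B\to K$, with $K(ia,jb)=B(ua,b)$ and no morphisms from $B$ to $A$. The functor $j$ has a left adjoint $r$ with $ri=u$ and $rj=\id$. Hence $r_!\cong j^*$ and $(r\op)_*\cong(j\op)^*$, and so
\[
j^*i_!\cong u_!,\qquad(j\op)^*(i\op)_*\cong(u\op)_*,\qquad(i\op)^*(i\op)_*\cong\id.
\]
The restrictions $(i\op)^*$ and $(j\op)^*$ are cocontinuous, and jointly conservative by (Der2). The last two isomorphisms therefore show that $(i\op)_*$ is cocontinuous. By the first case $i_!$ has a left adjoint $L$, and then $Lj_!\dashv j^*i_!\cong u_!$.
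\end{proof}

\begin{cor}\label{cor:four}
Conditions \textup{(a)}, \textup{(b)}, \textup{(c)}, and \textup{(e)} of Theorem~B are equivalent.
\end{cor}
\begin{proof}
Theorem~\ref{thm:adjoint} says that (b) implies (c). Passing to $\D\op$ exchanges $u_!$ with $(u\op)_*$, continuity with cocontinuity, and left with right adjoints. So the same theorem for $\D\op$ says that (a) implies (e). By (P1), (c) implies (a) and (e) implies (b).
\end{proof}

\begin{cor}
A derivator $\D$ is stable exactly when $\colim\colon\D^A\to\D$ has a left adjoint for every homotopy finite $A$, and exactly when $\lim\colon\D^A\to\D$ has a right adjoint for every such $A$.
\end{cor}
\begin{proof}
Continuity of all these colimit morphisms lies between conditions (iii) and (iv) of Theorem~A, so it is equivalent to stability. Now apply Corollary~\ref{cor:four}. The statement about limits is dual.
\end{proof}

\section{Stability via weights}\label{sec:weights}

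It remains to add condition (d), for which we recall the terminology of \cite{GS}. A \textbf{left derivator} satisfies (Der1), (Der2), and the halves of (Der3) and (Der4) which concern left Kan extensions. It is \textbf{monoidal} if it has a coherently associative and unital product which is cocontinuous in each variable. A \textbf{module} over it is defined by an action with the same properties. We present products and actions in their equivalent external form $\otimes\colon\V(A)\times\D(B)\to\D(A\times B)$, pseudonatural in $A$ and $B$; the internal form is recovered by restricting to diagonals \cite[\S3]{GPSadd}. A morphism $\D^I\to\D^J$ is a \textbf{$\V$-weighted colimit} if it is isomorphic to $X\mapsto\coend(W\otimes X)$ for some $W\in\V(J\times I\op)$, the coend being taken over $I$.

\begin{con}\label{con:end}
Given a derivator $\D$, let $\V(A)$ be the category of cocontinuous morphisms $\D\to\D^A$, formed in a larger universe if necessary. Restriction is given by postcomposition. Axioms (Der1) and (Der2) are inherited from $\D$. The adjunctions $u_!\dashv u^*$ and the invertible mates of (Der4) lie in the $2$-category of derivators and cocontinuous morphisms. Postcomposition is $2$-functorial, so it carries them to $\V$. Thus $\V$ is a left derivator.

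For $W\in\V(A)$, $W'\in\V(B)$, and $X\in\D(B)$, put
\[
W\otimes X=W(X)\in\D(A\times B),\qquad
W\otimes W'=\bigl(\D\xrightarrow{W'}\D^B\xrightarrow{W}\D^{A\times B}\bigr).
\]
These operations are strictly natural in $A$, and pseudonatural in $B$ by the structure isomorphisms of $W$. Composition and evaluation are strictly associative, with unit $\id_\D$. The associativity and unit constraints are therefore just those of the cartesian product of categories, and so are coherent. Both operations are cocontinuous in $W$, since left Kan extensions in $\V$ are given by postcomposition. They are cocontinuous in the other variable because $W$ is. So $\V$ is monoidal and $\D$ is a $\V$-module.
\end{con}

The last step is the argument of the classical Eilenberg--Watts theorem.

\begin{prop}\label{prop:watts}
For this $\V$, every cocontinuous morphism $G\colon\D^I\to\D^J$ is a $\V$-weighted colimit.
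\end{prop}
\begin{proof}
The composite $W=Gh\colon\D\to\D^{I\op\times I}\to\D^{I\op\times J}$ is cocontinuous, so it defines an object of $\V(J\times I\op)$. Lemma~\ref{lem:coyoneda} and the cocontinuity of $G$ give
\[
G\cong G\coend h\cong\coend Gh=\coend(W\otimes-).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem B]
By Corollary~\ref{cor:four} it suffices to compare (b) with (d). If (b) holds, Proposition~\ref{prop:watts} applies to every $(u\op)_*$ with $u\in\Phi$, and gives (d). Conversely, for any module structure a weighted colimit is the composite of the cocontinuous morphisms $W\otimes-$ and $\coend$. So (d) implies (b).
\end{proof}

\end{document}
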